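\documentclass[paper=letter,11pt,oneside,abstract=true,numbers=enddot]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumerate}
\addtokomafont{disposition}{\rmfamily\scshape}
\newtheoremstyle{plainsc}{\bigskipamount}{\bigskipamount}{\normalfont}{0pt}{\scshape}{:}{1ex}{}
\theoremstyle{plainsc}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{df}[lem]{Definition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem*{ex*}{Example}
\newtheorem*{pr}{Proof}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tb}{\partial_T}
\newcommand{\vb}{\partial_\infty}
\newcommand{\cone}{\mathrm{C}_T}
\newcommand{\olim}{\lim\nolimits_\omega}
\DeclareMathOperator{\minset}{Min}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\qed}{\hspace*{1em}\hfill\rule{1.3ex}{1.3ex}}

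\begin{document}
\title{Tits boundaries of Hadamard spaces with geometric actions of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
A group acting geometrically on a Hadamard space does not determine the Tits boundary up to equivariant homeomorphism. \textsc{Fern\'os}, \textsc{Futer} and \textsc{Hagen} asked which groups determine it up to a homotopy equivalence respecting the action, and whether this is always so for the simplicial boundaries of cube complexes.

We answer both questions for all groups of rank at most two: If a group acts geometrically on two Hadamard spaces without three-dimensional flats, then some equivariant map between their Tits boundaries is a homotopy equivalence.
\end{abstract}

\section{Introduction}

Let a group $G$ act geometrically, that is, properly and cocompactly by isometries, on a proper Hadamard space $X$. The asymptote classes of geodesic rays carry two natural topologies. They give the compact virtual boundary $\vb X$ and the Tits boundary $\tb X$, which records the flat sectors of $X$. The group acts on both, and one would like to know how much of these actions depends on $G$ alone.

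\textsc{Croke} and \textsc{Kleiner} \cite{CK} showed that $G$ does not determine $\vb X$ up to homeomorphism, although it determines its shape \cite{Be,On}. \textsc{Qing} \cite{Qi} found that merely changing the edge lengths of their square complex produces Tits boundaries which are not equivariantly homeomorphic. In the positive direction, \textsc{Xie} \cite{Xi} proved for two-dimensional complexes that the union of the embedded circles in $\tb X$ is invariant up to homeomorphism, and \textsc{Kleiner} and \textsc{Lang} \cite{KL} proved in every rank that the group of top-dimensional cycles in $\tb X$ is a quasi-isometry invariant. Neither result describes the whole of $\tb X$.

\textsc{Fern\'os}, \textsc{Futer} and \textsc{Hagen} call a homotopy equivalence $\Psi$ between two $G$-spaces a \emph{$G{\sim}$homotopy equivalence} if $\Psi\circ g$ and $g\circ\Psi$ are homotopic for all $g\in G$. They showed that rescaling the edges of a cube complex preserves the $G{\sim}$homotopy type of its Tits boundary. In \cite[Question 1.3]{FFH} they ask for which groups all Tits boundaries are $G{\sim}$homotopy equivalent, and whether the simplicial boundaries of any two cocompact cubulations of a group are.

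We settle this question in rank at most two, where the \emph{rank} of $X$ is the largest dimension of a flat. The spaces need not be polyhedral or geodesically complete, the group may have torsion, and the map we obtain is strictly equivariant.

\begin{thm*}
Let $G$ act geometrically on proper Hadamard spaces $X$ and $Y$, and suppose that $X$ has rank at most two. Then there is a $G$-equivariant map $\tb X\to\tb Y$ which is a homotopy equivalence.
\end{thm*}

By \textsc{Qing}'s examples one cannot ask for a homeomorphism. The simplicial boundary of a finite-dimensional CAT(0) cube complex is $G{\sim}$homotopy equivalent to its Tits boundary by \cite[Theorem A]{FFH}, so we also obtain:

\begin{cor*}
Let $G$ act geometrically on two CAT(0) cube complexes, one of which has rank at most two; a square complex, for instance. Then their simplicial boundaries are $G{\sim}$homotopy equivalent.
\end{cor*}

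We do not decide the question for groups of rank three or more.

The proof starts from the maps between Tits boundaries which \textsc{Kent} and \textsc{Ricks} \cite{KR} derive from a quasi-isometry. These are limits, and they may lose information when the image of a ray keeps turning. In rank two, however, a Lipschitz homotopy in a sphere of an asymptotic cone factors through a tree. This lets us follow an essential loop through all scales without accumulating errors, in the spirit of the stability results for quasiflats in \cite{KL,HKS}. It takes care of the non-contractible components of $\tb X$ and, after correcting for a drift, of those with infinite stabilizer. The remaining components are matched by counting them, as \textsc{Qing} did, but now equivariantly.

In the last section we deduce that in rank two the homotopy type of the Tits boundary is a quasi-isometry invariant of the group, and that this fails for spaces without a cocompact action.

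\section{Preliminaries}

General references for this section are \cite{Ba} and \cite{BH}. Throughout, $G$ acts geometrically on a proper Hadamard space $X$. Base points of all spaces are denoted by $o$, and $|x|=d(o,x)$.

\subsection{Hadamard spaces}

The Tits metric $d_T$ is complete and CAT(1), and it is lower semicontinuous on $\vb X\times\vb X$. A \emph{component} of $\tb X$ is a class of points at finite distance from each other. Components are open and path connected.

An element $g\in G$ of infinite order has axes. Their union $\minset(g)$ is the product of a convex cross section and a line, and their end points $g^\pm$ are called \emph{periodic points}. Every infinite group with a geometric action on a proper Hadamard space has an element of infinite order \cite[Theorem 11]{Sw}.

\begin{lem}\label{lem:periodic}
Let $g\in G$ have infinite order.
\begin{enumerate}[(a)]
\item If $h\in G$ fixes $g^+$ or $g^-$, then $h$ commutes with a positive power of $g$, and so fixes both.
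\item If $g$ fixes $\xi\in\tb X$, then the component of $\xi$ contains $g^+$ or $g^-$.
\end{enumerate}
\end{lem}

\begin{pr}
If $hg^+=g^+$, the elements $g^{-k}hg^k$, $k\geqslant0$, move $o$ a bounded distance, so two of them coincide. For (b), the displacement of $g$ is convex and bounded on a ray from $\minset(g)$ to $\xi$, so this ray stays in $\minset(g)$. The Tits boundary of $\minset(g)$ is a suspension with poles $g^\pm$. \qed
\end{pr}

The next lemma is the standard argument on centralizers, compare \cite[Theorem 3.2]{Ru}.

\begin{lem}\label{lem:cent}
Let $S\subset G$ be finite and $D\geqslant0$. The centralizer of $S$ acts cocompactly on the closed convex set $\{x\mid d(x,sx)\leqslant D\text{ for all }s\in S\}$.
\end{lem}

\begin{pr}
Given points $x_n$ in this set, choose $g_n\in G$ such that $g_nx_n$ is bounded. The tuples $(g_nsg_n^{-1})_{s\in S}$ take finitely many values, so after passing to a subsequence they are constant. Then $g_1^{-1}g_n$ centralizes $S$, and $g_1^{-1}g_nx_n$ is bounded. \qed
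\end{pr}

\begin{lem}\label{lem:vis}
Let $g_n\in G$ and $z_n\in X\cup\vb X$, and suppose that $g_no\to p$, $g_n^{-1}o\to q$ and $z_n\to\xi$, where $p,q,\xi\in\vb X$ and $d_T(\xi,q)>\pi$. Then $g_nz_n\to p$.
\end{lem}

\begin{pr}
The points $q$ and $\xi$ are joined by a line which bounds no flat half-plane. By \cite[Lemma III.3.1]{Ba} the geodesics from $g_n^{-1}o$ to $z_n$ eventually meet a fixed ball. Hence the geodesic from $o$ to $g_nz_n$ passes within a bounded distance of $g_no$. \qed
\end{pr}

An element $g$ of infinite order has \emph{rank one} if $d_T(g^+,g^-)>\pi$. We need three facts.
\begin{enumerate}[(R1)]
\item If $g$ has rank one, then $\{g^+\}$ and $\{g^-\}$ are components, and $g^n\xi\to g^+$ in $\vb X$ for every $\xi\neq g^-$ \cite[Section III.3]{Ba}.
\item If $G$ has no element of rank one, then $\tb X$ has at most one component \cite[Proposition 1.10]{BB}.
\item If $G$ has an element of rank one and $\vb X$ has more than two points, then $\vb X$ is perfect, every orbit is dense in it, and the pairs $(g^+,g^-)$ are dense in $\vb X\times\vb X$ \cite[Theorem 1.1]{Ha}.\footnote{The cited theorem also requires that $G$ fix no boundary point. By (R1) and Lemma \ref{lem:periodic}(a), a group with a fixed point would fix both ends of a rank one axis. It would then preserve the parallel set of this axis, which has only two boundary points.}
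\end{enumerate}

\subsection{Rank two}

From now on $X$ has rank at most two. By \textsc{Kleiner} \cite[Theorem C]{Kl} the rank is a quasi-isometry invariant of proper cocompact Hadamard spaces, every asymptotic cone of $X$ has geometric dimension at most two, and $\tb X$ has geometric dimension at most one. The geometric dimension is the supremum of the covering dimensions of compact subsets \cite[Theorem A]{Kl}, and an upper bound for it passes to ultralimits \cite[Lemma 11.1]{Ly}. By a \emph{tree} we mean an $\RR$-tree.

\begin{lem}\label{lem:comp}
Let $C$ be a component of $\tb X$. Its universal cover $\widetilde C$ is a complete tree, and $C$ has the homotopy type of a CW-complex. Each non-trivial finitely generated subgroup of $\pi_1C$ acts freely and cocompactly on a locally finite simplicial subtree of $\widetilde C$.
\end{lem}

\begin{pr}
A simple closed curve in a compact space of dimension one is a retract of it, and hence is not null-homotopic. Small balls in $C$ are convex and contractible, so they contain no such curve and are trees. By the Cartan--Hadamard theorem $\widetilde C$ is a tree. Spaces with an upper curvature bound are ANRs \cite{Kr}, which gives the second assertion.

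A finitely generated subgroup preserves a subtree which is the union of the translates of a finite subtree. As $C$ is CAT(1), non-trivial deck transformations move every point by at least $2\pi$. So only finitely many of these translates meet a given compact set, or a given ball of the subtree of sufficiently small radius. \qed
\end{pr}

\section{Asymptotic cones}

Fix a non-principal ultrafilter $\omega$ on $\mathbb N$. For a sequence $r_n\to\infty$ the ultralimit $Z$ of the spaces $(X,d/r_n,o)$ is a Hadamard space, on which $G$ acts isometrically with fixed point $o$. All asymptotic cones below are of this kind.

\subsection{The Tits cone as a retract}

We recall a construction from \cite{KR}. Let $\cone X$ be the Euclidean cone over $\tb X$, with apex $0$, and regard $\tb X$ as its unit sphere. Let $\exp(t\xi)$ be the point at distance $t$ from $o$ on the ray to $\xi$. For $u,w\in\cone X$ the ratio $d(\exp(tu),\exp(tw))/t$ increases to $d(u,w)$ as $t\to\infty$. Hence
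\[
i\colon \cone X\longrightarrow Z,\qquad i(u)=(\exp(r_nu))_n
\]
is an equivariant isometric embedding. In the other direction, put
\[
P\colon Z\longrightarrow\cone X,\qquad P\bigl((x_n)\bigr)=\olim\frac{|x_n|}{r_n}\cdot\olim x_n,
\]
where the second limit is taken in $X\cup\vb X$, and $P=0$ if the first limit vanishes. For fixed $t>0$,
\begin{equation}\label{eq:P}
\text{the point at fraction $t/r_n$ of $[o,x_n]$ converges along $\omega$ to $\exp\bigl(tP((x_n))\bigr)$.}
\end{equation}
By convexity of the metric, $P$ is therefore well defined and $1$-Lipschitz. It is equivariant, preserves the distance to the base point, and satisfies $P\circ i=\mathrm{id}$.

\subsection{Induced maps}

Let $G$ also act geometrically on a proper Hadamard space $Y$. There are $L\geqslant1$, $A\geqslant0$ and $(L,A)$-quasi-isometries $f\colon X\to Y$ and $f'\colon Y\to X$ which, up to the error $A$, are mutually inverse and commute with every element of $G$. We enlarge $A$ when convenient. The space $Y$ has rank at most two as well, so the roles of $X$ and $Y$ are symmetric.

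Let $X_\omega$ and $Y_\omega$ be the asymptotic cones for $r_n=4^n$. The quasi-isometries induce mutually inverse $L$-Lipschitz maps $f_\omega$ and $f'_\omega$ between them, which preserve the base points. The group $\widehat G$ of all sequences $(g_n)$ in $G$ with $\olim|g_no|/4^n=0$ acts isometrically on both cones, fixes the base points and commutes with $f_\omega$. It contains $G$ as the constant sequences. Define
\[
\Phi=P\circ f_\omega\circ i\colon\ \cone X\setminus\{0\}\longrightarrow\cone Y\setminus\{0\},
\]
and let $F(\xi)\in\tb Y$ be the direction of $\Phi(\xi)$. Then $F\colon\tb X\to\tb Y$ is continuous and equivariant. Define $\Phi'$ and $F'$ in the same way from $f'$. A punctured cone deformation retracts radially onto its unit sphere, so $F'\circ F$ is homotopic to the direction of $\Phi'\circ\Phi$.

We use $f_\omega$ to identify the path components of $X_\omega\setminus\{o\}$ with those of $Y_\omega\setminus\{o\}$, and denote the resulting $\widehat G$-set by $\Omega$. For a component $C$ of $\tb X$ or of $\tb Y$ let $j(C)\in\Omega$ be the path component containing $i(C)$. Since $P$ is a continuous retraction, it maps $j(C)$ into the cone over $C$. Consequently $j$ is injective on the components of either boundary.

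Call components $C\subset\tb X$ and $C'\subset\tb Y$ \emph{partners} if $j(C)=j(C')$. A component has at most one partner. Partners have the same stabilizer in $G$, and they satisfy $F(C)\subset C'$ and $F'(C')\subset C$.

\begin{lem}\label{lem:drift}
Let $g\in G$ have infinite order and let $\hat g=(g^{k_n})\in\widehat G$.
\begin{enumerate}[(a)]
\item We have $F(g^\pm)=g^\pm$. The components of $g^+$ in $\tb X$ and in $\tb Y$ are partners, and $\hat g$ fixes their image in $\Omega$. The same holds for $g^-$.
\item Let $C,D$ be components of $\tb X$ with $\hat g\,j(C)=j(D)$. If $C$ contains neither $g^+$ nor $g^-$, then $D=g^kC$ for some $k\in\ZZ$.
\end{enumerate}
\end{lem}

\begin{pr}
In both spaces the ray to $g^+$ is at finite Hausdorff distance from $\{g^ko\mid k\geqslant0\}$. So $f_\omega$ maps the ray $i(\RR_{\geqslant0}\,g^+)$ to the corresponding ray of $Y_\omega$, and $\hat g$ fixes these rays pointwise. This proves (a).

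In (b) there is nothing to prove if $\olim k_n$ is finite. Suppose that $\olim k_n=+\infty$, the other sign being similar, and let $\xi\in C$. Since $d_T(\xi,g^-)=\infty$, Lemma \ref{lem:vis} shows that $P(\hat g\,i(\xi))=g^+$. Hence $g^+\in D$. By (a) we get $j(C)=\hat g^{-1}j(D)=j(D)$, so $g^+\in C$, a contradiction. \qed
\end{pr}

\subsection{Spheres}

A metric space is \emph{purely $2$-unrectifiable} if every Lipschitz image in it of a Borel subset of $\RR^2$ has vanishing two-dimensional Hausdorff measure.

\begin{lem}\label{lem:sphere}
In a Hadamard space $Z$ of geometric dimension at most two, every sphere $S=\{z\mid |z|=\lambda\}$ is purely $2$-unrectifiable.
\end{lem}

\begin{pr}
Suppose that $h\colon E\to S$ is Lipschitz with image of positive measure, where $E\subset\RR^2$. By metric differentiability and the area formula \cite{Ki}, there are a density point of $E$, say $0\in E$, and a norm $\|\cdot\|$ such that
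\[
d(h(x),h(y))=\|x-y\|+o(|x|+|y|)\qquad\text{for }x,y\in E\text{ tending to }0 .
\]
Let $Z'$ be the ultralimit of the spaces $(Z,kd,h(0))$. For $x\in\RR^2$ choose $x_k\in E$ with $kx_k\to x$. Let $z_x\in Z'$ be represented by $h(x_k)$, and let $z'_x$ be represented by the points at distance $1/k$ from $h(x_k)$ on $[h(x_k),o]$.

The points $z_x$ form an isometric copy $\Pi$ of a normed plane, hence a flat. Comparing distances to $o$ gives $d(z'_x,z_y)\geqslant1=d(z'_x,z_x)$, so $z_x$ is the projection of $z'_x$ to $\Pi$. Therefore $d(z'_x,z'_y)\geqslant d(z_x,z_y)$, and the reverse inequality holds by convexity of the metric. Thus the points $z'_x$ form a flat parallel to $\Pi$ at distance one. By the sandwich lemma \cite[II.2.12]{BH}, $Z'$ contains $\RR^2\times[0,1]$. But $Z'$ has geometric dimension at most two. \qed
\end{pr}

We shall combine this with a theorem of \textsc{Wenger} and \textsc{Young} \cite[Theorem 5 and its proof]{WY}. Let $B$ be a quasiconvex metric space in which Lipschitz loops bound Lipschitz discs, and let $H\colon B\to S$ be a Lipschitz map to a complete, purely $2$-unrectifiable space. Give $B$ the pseudometric
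\begin{equation}\label{eq:WY}
d_H(p,q)=\inf\{\operatorname{length}(H\circ c)\mid c\text{ a Lipschitz path from $p$ to $q$}\}.
\end{equation}
Then the completion $T$ of the associated metric space is a tree. By construction $H=\varphi\circ\psi$, where $\psi\colon B\to T$ is the natural map and $\varphi\colon T\to S$ is $1$-Lipschitz. If $H$ is equivariant for isometric actions of some group, then this group acts isometrically on $T$, and both $\psi$ and $\varphi$ are equivariant.

\section{Proof of the Theorem}

We first show that graphs immersed in $\tb X$ can be recovered from $\tb Y$. We then sort the components into three classes and match each class separately.

\subsection{Periodic trees}\label{sec:trees}

\begin{df}
A \emph{periodic tree} in $\tb X$ consists of a locally finite metric simplicial tree $\T$, a non-trivial group $\Gamma$ acting freely, cocompactly and isometrically on $\T$, a homomorphism $\rho\colon\Gamma\to G$, and a $\rho$-equivariant locally isometric embedding $\alpha\colon\T\to\tb X$.
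\end{df}

Fix a periodic tree. The group $\Gamma$ is free, and $\alpha$ lifts to an isometric embedding of $\T$ in the universal cover of a component. If $\Gamma$ is cyclic, let $\gamma_0$ be a generator. Otherwise let $\gamma_0=1$. In both cases $g=\rho(\gamma_0)$ commutes with $\rho(\Gamma)$. In this subsection equivariance refers to $\Gamma$.

\begin{prop}\label{prop:stable}
There are an equivariant Lipschitz map $\beta\colon\T\to\cone Y\setminus\{0\}$ and integers $k_n=O(n)$ such that, with $\hat g=(g^{k_n})$, the maps
\[
i\circ\alpha\qquad\text{and}\qquad \hat g\circ f'_\omega\circ i\circ\beta
\]
are equivariantly homotopic in $X_\omega\setminus\{o\}$. If $g=1$, then one can take $\beta=\Phi\circ\alpha$.
\end{prop}

The proof occupies the rest of this subsection. Put
\[
\Lambda=2L^2,\qquad\lambda=\frac1{2\Lambda},\qquad\varepsilon=\frac\lambda8,\qquad\eta=\frac{\varepsilon}{2\Lambda}.
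\]
The first step replaces an arbitrary homotopy by one of controlled size.

\begin{lem}\label{lem:short}
There is a constant $D$, depending only on $\T$, $\Gamma$ and $L$, with the following property. Let $Z$ be an asymptotic cone of $X$ and $U=\{z\in Z\mid|z|\geqslant\lambda\}$. Let $b\colon\T\to U$ be an equivariant $\Lambda$-Lipschitz map with $|b|\leqslant\Lambda$, and suppose that an equivariant Lipschitz homotopy in $U$ joins $i\circ\alpha$ to $b$. Then, for some $k\in\ZZ$, the maps $i\circ\alpha$ and $g^k\circ b$ are joined in $U$ by an equivariant homotopy through $\Lambda$-Lipschitz maps whose tracks have length at most $D$.
\end{lem}

\begin{pr}
The projections of $Z$ to the closed balls about $o$ are equivariant and $1$-Lipschitz. Letting the radius decrease from $\Lambda$ to $\lambda$ pushes $i\circ\alpha$ and $b$ into the sphere $S$ of radius $\lambda$, along tracks of length at most $\Lambda$. So we may assume that we have an equivariant Lipschitz homotopy $H\colon\T\times[0,1]\to S$ from $i(\lambda\alpha)$ to $b$. By Lemma \ref{lem:sphere} and \eqref{eq:WY} it factors equivariantly as $\varphi\circ\psi$ through a tree $T$. The maps $\psi_0=\psi(\cdot,0)$ and $\psi_1=\psi(\cdot,1)$ are $\lambda$-Lipschitz and $\Lambda$-Lipschitz, respectively.

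Let $y,y'\in\T$. The geodesic in $T$ from $\psi_0(y)$ to $\psi_0(y')$ is homotopic to $\psi_0|_{[y,y']}$ relative to its end points. So its image under the $1$-Lipschitz map $P\circ\varphi$ is a path in $\lambda\cdot\tb X$ homotopic to $\lambda\alpha|_{[y,y']}$. The latter is shortest in its homotopy class. Hence $\psi_0$ multiplies all distances by $\lambda$, and its image $T_0$ is a closed invariant subtree on which $\Gamma$ acts freely.

Fix $y_0\in\T$ and a basis of $\Gamma$. Put $x=\psi_1(y_0)$, and let $\psi_0(y)$ be the projection of $x$ to $T_0$. For each basis element $\gamma$ the points $x$ and $\gamma x$ have different projections, so
\[
2\,d(x,T_0)+\lambda\,d(y,\gamma y)=d(x,\gamma x)\leqslant\Lambda\,d(y_0,\gamma y_0).
\]
This bounds $d(x,T_0)$ and the distance from $y$ to the axis of each basis element. If $\Gamma$ is not cyclic, two of these axes have bounded intersection, which bounds $d(y,y_0)$; we then put $k=0$. If $\Gamma$ is cyclic, we choose $k$ with $d(\gamma_0^ky,y_0)\leqslant\diam(\T/\Gamma)$.

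In both cases $d(\psi_0(y_0),\gamma_0^k\psi_1(y_0))$ is bounded in terms of $\T$, $\Gamma$ and $L$. The function $z\mapsto d(\psi_0(z),\gamma_0^k\psi_1(z))$ is $\Gamma$-invariant and $2\Lambda$-Lipschitz, so it has such a bound too. The geodesic homotopy in $T$ from $\psi_0$ to $\gamma_0^k\psi_1$ is equivariant and consists of $\Lambda$-Lipschitz maps. Its composition with $\varphi$ is the required homotopy. \qed
\end{pr}

To use this in $X$ itself we discretize. Subdivide $\T$ invariantly into edges of length at most $\eta$. Let $V$ be the vertex set and $V_0\subset V$ a finite set of orbit representatives. Every map $V_0\to X$ extends uniquely to an equivariant map $V\to X$, and we identify the two.

Put $K=\lceil2D/\varepsilon\rceil$. An \emph{$r$-chain} from $x_0$ to $x_K$ is a sequence $x_0,\dots,x_K$ of equivariant maps $V\to X$ such that, for all indices,
\[
|x_l(v)|\geqslant4\varepsilon r,\qquad d(x_l(v),x_l(w))\leqslant\varepsilon r,\qquad d(x_l(v),x_{l+1}(v))\leqslant\varepsilon r
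\]
whenever $v\in V_0$ and $w$ is adjacent to $v$.

Suppose that a sequence of $r_n$-chains has a limit in the asymptotic cone with scales $r_n$. Suppose also that the limits of the first and last maps are given equivariant Lipschitz extensions to $\T$ which send edges to sets of diameter at most $\varepsilon$. Extend the other limit maps over the edges by geodesics, and join consecutive maps by geodesic homotopies. As balls are convex, this gives
\begin{equation}\label{eq:hom}
\text{an equivariant Lipschitz homotopy between the two extensions within $\{|z|\geqslant2\varepsilon\}$.}
\end{equation}

We compare the cone over $\alpha$ in $X$ with a geodesic cone in $Y$. For $0<r\leqslant R$, $m\in\ZZ$ and $v\in V_0$ put
\begin{align*}
a_r(v)&=\exp(r\alpha(v)),\\
b^{R,m}_r(v)&=f'\bigl(\text{the point at fraction $r/R$ of }[o,\,g^mf(a_R(v))]\bigr).
\end{align*}
If $R$ is large and $|m|\leqslant\sqrt R$, then $R/2L\leqslant|g^mf(a_R(v))|\leqslant2LR$. Convexity of the metric of $Y$ now gives the following estimates, for $v\in V_0$, for $w$ adjacent to $v$, for $r,r'\leqslant R$ and for $k\in\ZZ$:
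\begin{gather}
r/\Lambda-A\leqslant|b^{R,m}_r(v)|\leqslant\Lambda r+A,\qquad
d\bigl(b^{R,m}_r(v),b^{R,m}_{r'}(v)\bigr)\leqslant\Lambda|r-r'|+A,\label{eq:b1}\\
d\bigl(b^{R,m}_r(v),b^{R,m}_r(w)\bigr)\leqslant\Lambda r\,d(v,w)+A,\label{eq:b2}\\
d\bigl(b^{R,m+k}_r(v),\,g^kb^{R,m}_r(v)\bigr)\leqslant A(1+|k|).\label{eq:b3}
\end{gather}
Here $A$ has been enlarged but is independent of $R$, $m$, $r$ and $k$. For \eqref{eq:b2} one uses that $g$ commutes with $\rho(\Gamma)$ and that the neighbours of $V_0$ lie in finitely many translates of $V_0$. For \eqref{eq:b3} one compares two geodesics which start at $o$ and at $g^ko$ and have the same end point.

\begin{lem}\label{lem:step}
There are $r_0$ and $M$ such that the following holds for $r\geqslant r_0$, $R\geqslant4r$ and $|m|\leqslant\sqrt R$. If there is a $4r$-chain from $a_{4r}$ to $b^{R,m}_{4r}$, then there is an $r$-chain from $a_r$ to $b_r^{R,m+k}$ for some $|k|\leqslant M$.
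\end{lem}

\begin{pr}
Otherwise there are $r_n\geqslant n$, $R_n$ and $m_n$ which satisfy the hypothesis, while the conclusion fails for all $|k|\leqslant n$. Let $Z$ be the asymptotic cone with scales $r_n$. For $1\leqslant t\leqslant4$ let $b_t\colon V\to Z$ be the limit of $b^{R_n,m_n}_{tr_n}$, extended over the edges by geodesics. By \eqref{eq:b1} and \eqref{eq:b2} the maps $b_t$ form an equivariant Lipschitz homotopy, $b_t$ is $\Lambda t$-Lipschitz, and
\[
\Lambda t\geqslant|b_t|\geqslant t/\Lambda-\Lambda t\eta\geqslant\lambda .
\]
By \eqref{eq:hom}, rescaled by the factor $4$, the given chains yield a homotopy from $i(4\alpha)$ to $b_4$ within $\{|z|\geqslant8\varepsilon\}=\{|z|\geqslant\lambda\}$. Together with the homotopies $i(t\alpha)$ and $b_t$ it joins $i\circ\alpha$ to $b_1$. Hence Lemma \ref{lem:short} applies to $b=b_1$, and gives an integer $k$ and a homotopy from $i\circ\alpha$ to $g^kb_1$.

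By its construction, which consists of radial projections and one geodesic homotopy, we may take the tracks of this homotopy to be $D$-Lipschitz on $[0,1]$; we assume that $D$ was chosen accordingly. Restrict it to $V$ at the times $0,1/K,\dots,1$. The resulting maps have norm at least $8\varepsilon$, they send adjacent vertices to points at distance at most $\Lambda\eta=\varepsilon/2$, and consecutive maps differ by at most $\varepsilon/2$. Represent them on $V_0$ by sequences in $X$. For the first map we can use $a_{r_n}$, and for the last one $b_{r_n}^{R_n,m_n+k}$, by \eqref{eq:b3}. An $r_n$-chain is defined by finitely many inequalities, all of which hold strictly in the limit. So these representatives form an $r_n$-chain for $\omega$-almost all $n$, a contradiction. \qed
\end{pr}

The conclusion of Lemma \ref{lem:step} involves the same number $K$ as its hypothesis, so it can be iterated indefinitely.

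\begin{pr}[of Proposition \ref{prop:stable}]
Fix $n_0\geqslant1$ with $4^{n_0}\geqslant r_0$, let $N$ be large, and put $R=4^N$. The maps $a_R$ and $b_R^{R,0}$ differ by a bounded amount, so they are joined by an $R$-chain. Repeated use of Lemma \ref{lem:step} gives integers $m(N,n)$ for $n_0\leqslant n\leqslant N$, with
\[
m(N,N)=0,\qquad|m(N,n)-m(N,n+1)|\leqslant M,
\]
and a $4^n$-chain from $a_{4^n}$ to $b_{4^n}^{R,m(N,n)}$. The lemma is applicable at each step because $MN\leqslant\sqrt R$.

Put $\mu_N=m(N,n_0)$. The sequence $\hat h=(g^{\mu_N})_N$ belongs to $\widehat G$ and commutes with $\rho(\Gamma)$. Hence
\[
\beta=P\circ\hat h\circ f_\omega\circ i\circ\alpha
\]
is equivariant and $L$-Lipschitz, and it avoids $0$. If $g=1$, then $\beta=\Phi\circ\alpha$.

Now fix $n\geqslant n_0$, and let $k_n$ be the $\omega$-limit of $m(N,n)-\mu_N$ as $N\to\infty$, so that $|k_n|\leqslant Mn$. For $v\in V_0$ and $\omega$-almost all $N$, the point $b^{R,\mu_N}_{4^n}(v)$ lies within $L+A$ of $f'(\exp(4^n\beta(v)))$ by \eqref{eq:P}. Choose such an $N$ with $m(N,n)=\mu_N+k_n$. By \eqref{eq:b3} we obtain a $4^n$-chain from $a_{4^n}$ to a map which on $V_0$ lies within $O(n)$ of
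\[
v\longmapsto g^{k_n}f'\bigl(\exp(4^n\beta(v))\bigr).
\]
Let $n$ tend to infinity along $\omega$. The two ends of these chains converge in $X_\omega$ to the restrictions to $V$ of $i\circ\alpha$ and $\hat g\circ f'_\omega\circ i\circ\beta$. Both maps are $\Lambda$-Lipschitz on $\T$, so \eqref{eq:hom} gives the homotopy. \qed
\end{pr}

\subsection{Non-contractible components}\label{sec:noncontr}

\begin{prop}\label{prop:noncontr}
Every non-contractible component $C$ of $\tb X$ has a partner $C'$, and $F\colon C\to C'$ is a homotopy equivalence.
\end{prop}

\begin{pr}
By Lemma \ref{lem:comp} each non-trivial finitely generated subgroup $\Gamma<\pi_1C$ defines a periodic tree, with $\rho$ trivial and $\alpha$ a restriction of the covering map. Here $g=1$. By Proposition \ref{prop:stable}, $C$ has the partner $C'$ containing $F(C)$. Applying $P$ to the homotopy shows that $\alpha$ and $F'\circ F\circ\alpha$ are homotopic as maps from the finite graph $\T/\Gamma$ to $C$.

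Let $\theta$ be the endomorphism of $\pi_1C$ induced by $F'\circ F$ and a path between base points. We have shown that $\theta$ agrees on each finitely generated subgroup with a conjugation. If $\pi_1C$ is abelian, then $\theta$ is the identity. Otherwise fix a non-abelian finitely generated subgroup $\Gamma_0$. Its centralizer is trivial, since all finitely generated subgroups of $\pi_1C$ are free. So the conjugating element is the same for all finitely generated subgroups containing $\Gamma_0$, and $\theta$ is inner.

In particular $C'$ is not simply connected. By symmetry $F\circ F'$ induces an automorphism of $\pi_1C'$. Hence $F$ induces an isomorphism of fundamental groups. Both components are aspherical and of the homotopy type of CW-complexes, so Whitehead's theorem applies. \qed
\end{pr}

\subsection{Infinite stabilizers}

A contractible component is a complete tree, on which its stabilizer acts isometrically.

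\begin{lem}\label{lem:torsion}
A torsion subgroup $H<G$ which preserves a contractible component $C$ is finite.
\end{lem}

\begin{pr}
The finite subgroups of $G$ have bounded order, so we may assume that $H$ is generated by a finite set $S$. Every element of $H$ fixes a point of the tree $C$. By Serre's lemma $H$ fixes a point $\xi\in C$. The elements of $S$ have bounded displacement along the ray to $\xi$. By Lemma \ref{lem:cent} the centralizer of $H$ therefore acts geometrically on an unbounded convex set, and so contains an element $z$ of infinite order.

The centralizer of $z$, divided by $\langle z\rangle$, acts geometrically on the cross section of $\minset(z)$; see Lemma \ref{lem:cent} and \cite[II.6.10]{BH}. This cross section contains no flat plane, as $X$ has rank at most two. So the quotient is a hyperbolic group \cite[III.H.1.5]{BH}. It contains a copy of $H$, and torsion subgroups of hyperbolic groups are finite \cite[Chapter 8]{GH}. \qed
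\end{pr}

\begin{lem}\label{lem:stab}
Let $C$ be a contractible component without periodic points whose stabilizer $H$ is infinite. Then $H$ has elements of infinite order, and each of them translates an axis in $C$. Moreover, $H$ is virtually cyclic or contains a free group of rank two which acts freely and cocompactly on a locally finite simplicial subtree of $C$.
\end{lem}

\begin{pr}
The first assertion follows from Lemmas \ref{lem:torsion} and \ref{lem:periodic}(b). If two axes in $C$ have bounded intersection, suitable powers of the corresponding elements generate the required free group. Otherwise $H$ preserves a line or an end of $C$; see \cite[Section 2]{CM} for both statements.

In the latter case a subgroup of index at most two fixes an end. The signed translation length is a homomorphism from this subgroup to $\RR$. Its kernel consists of elements with fixed points, so it is a torsion group, and hence finite. Thus $H$ is virtually solvable, and therefore finitely generated and virtually abelian \cite[II.7.8]{BH}.

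It remains to exclude a subgroup $\ZZ^2<H$. Such a group would act freely by translations on a line in $C$. For a point $\xi$ of this line there would be distinct $h_n\in\ZZ^2$ with $d_T(h_n\xi,\xi)\to0$. After passing to a subsequence, $h_no\to p$ and $h_n^{-1}o\to q$, where $p$ and $q$ lie on the boundary circle of a flat preserved by $\ZZ^2$. This circle contains periodic points, so it is disjoint from $C$. Lemma \ref{lem:vis} gives $h_n\xi\to p$. Hence $\xi=p$, a contradiction. \qed
\end{pr}

We call a component
\begin{itemize}
\item \emph{small} if it is contractible and has finite stabilizer,
\item \emph{linear} if it is contractible, contains no periodic point, and has an infinite virtually cyclic stabilizer,
\item \emph{rigid} in all other cases.
\end{itemize}

\begin{prop}\label{prop:rigid}
Every rigid component $C$ of $\tb X$ has a partner $C'$. This partner is rigid, and $F\colon C\to C'$ is a homotopy equivalence.
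\end{prop}

\begin{pr}
If $C$ is not contractible, apply Proposition \ref{prop:noncontr}. If $C$ contains a periodic point, then by Lemma \ref{lem:drift}(a) it has a partner which also contains one. In the remaining case the stabilizer of $C$ is infinite and not virtually cyclic. Lemma \ref{lem:stab} then provides a periodic tree in $C$ with non-cyclic $\Gamma$, so that $g=1$, and Proposition \ref{prop:stable} gives a partner. It has the same stabilizer and so is rigid.

Finally, if $C$ is contractible then so is $C'$, by Proposition \ref{prop:noncontr} with $X$ and $Y$ exchanged. \qed
\end{pr}

For linear components we have to allow for the drift $\hat g$.

\begin{prop}\label{prop:linear}
There is a $G$-equivariant bijection between the linear components of $\tb X$ and those of $\tb Y$.
\end{prop}

\begin{pr}
For components $C\subset\tb X$ and $C'\subset\tb Y$ write $C\sim C'$ if
\[
j(C)=\hat g\,j(C')\qquad\text{for some }\hat g=(g^{k_n})\in\widehat G,
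\]
where $g$ is an element of infinite order which stabilizes $C$. As $g$ commutes with $\hat g$, it stabilizes $C$ if and only if it stabilizes $C'$. So this relation is $G$-invariant and symmetric in $X$ and $Y$. It suffices to show that a linear component $C$ is related to exactly one $C'$, and that $C'$ is linear.

By Lemma \ref{lem:stab} the stabilizer of $C$ contains an element $g$ with an axis in $C$. This axis is a periodic tree with $\Gamma=\langle g\rangle$, and Proposition \ref{prop:stable} gives a component $C'\sim C$.

Let $C'$ be any component related to $C$, by means of $\hat g$. It is not small, since $g$ stabilizes it. If it were rigid, it would have a rigid partner $E\subset\tb X$, and then $\hat g^{-1}j(C)=j(E)$. Lemma \ref{lem:drift}(b) would give $E=C$, which is not rigid. So $C'$ is linear.

Suppose that also $C\sim C''$, by means of a sequence of powers of $h$. The elements $g$ and $h$ lie in a virtually cyclic group, so they have a common non-trivial power $c$, which stabilizes $C$, $C'$ and $C''$. Dividing the exponents with remainder, and absorbing the remainders in the stabilizers of $C'$ and $C''$, we may assume that both sequences consist of powers of $c$. Then $j(C'')=\hat c\,j(C')$ for a sequence $\hat c\in\widehat G$ of powers of $c$. Lemma \ref{lem:drift}(b), applied in $Y$, gives $C''=C'$. \qed
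\end{pr}

\subsection{Finite stabilizers}

\begin{lem}\label{lem:count}
Suppose that a finite group $H<G$ is the stabilizer of a small component $C$ of $\tb X$. Then there are continuum many points $\zeta\in\tb Y$ with stabilizer $H$ such that $\{\zeta\}$ is a component.
\end{lem}

\begin{pr}
By Lemma \ref{lem:cent} the centralizer $N$ of $H$ acts geometrically on the convex fixed point sets $X^H$ and $Y^H$. Their virtual boundaries $B\subset\vb X$ and $B'\subset\vb Y$ consist of the boundary points fixed by $H$. The finite group $H$ fixes a point $\xi$ of the tree $C$, so $\xi\in B$ and $N$ is infinite. Hence $B$ also contains a pair of periodic points. These lie outside $C$, because the stabilizer of $C$ is finite. So $B$ has more than two points and meets more than one component of $\tb X$.

By (R2), $N$ has an element of rank one for its action on $X^H$. By (R3) the pairs $(n^+,n^-)$ with $n\in N$ are dense in $B\times B$. If all of them had distance at most $\pi$ in $\tb X$, lower semicontinuity would put $B$ into a single component. So some $n\in N$ has rank one in $X$. It has rank one in $Y$ as well: otherwise $n^+$ and $n^-$ would lie in one component of $\tb Y$, and so would their images under $F'$ in $\tb X$, contrary to (R1).

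The orbit $Nn^+$ is dense in the perfect set $B$. The maps $F$ and $F'$ identify it equivariantly with the orbit $Nn^+$ in $B'$, which is therefore infinite. By (R3) again, $B'$ is perfect and $Nn^+$ is dense in $B'$. We now remove two countable families of closed nowhere dense sets from $B'$.

Choose a metric $\delta$ on $\vb Y$. For $k\geqslant1$ let $B'_k$ be the set of all $\zeta\in B'$ for which some $\zeta'\in\vb Y$ satisfies $\delta(\zeta,\zeta')\geqslant1/k$ and $d_T(\zeta,\zeta')\leqslant1$. This set is closed by compactness and lower semicontinuity. By (R1) it misses $Nn^+$, so it is nowhere dense. A point of $B'$ outside all $B'_k$ is a component of $\tb Y$.

For $h\in G\setminus H$ let $B'_h$ be the closed set of points of $B'$ fixed by $h$. Suppose that it has non-empty interior in $B'$. Then this interior contains $m^+$ for some $N$-conjugate $m$ of $n$. By Lemma \ref{lem:periodic}(a), $B'_h$ is invariant under a positive power of $m$. By (R1) it contains $B'\setminus\{m^-\}$, and hence equals $B'$. So $h$ fixes $Nn^+$ pointwise in $\vb Y$, and therefore also in $\vb X$. By density $h$ fixes $\xi$. Thus $h$ stabilizes $C$, a contradiction.

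By Baire's theorem the points of $B'$ outside all $B'_k$ and $B'_h$ form a dense $G_\delta$-set in a perfect compact metric space. There are continuum many of them, and each has stabilizer $H$. \qed
\end{pr}

\begin{prop}\label{prop:small}
There is a $G$-equivariant bijection between the small components of $\tb X$ and those of $\tb Y$.
\end{prop}

\begin{pr}
Each boundary has at most continuum many points, and $G$ is countable. Let $H<G$ be finite. By Lemma \ref{lem:count}, applied in both directions, the number of orbits of small components isomorphic to $G/H$ is either zero for both spaces or the continuum for both. \qed
\end{pr}

\subsection{Assembling the map}

By Propositions \ref{prop:rigid}, \ref{prop:linear} and \ref{prop:small} there is an equivariant bijection $C\mapsto C'$ between the components of $\tb X$ and those of $\tb Y$. It preserves the three classes and sends a rigid component to its partner. Choose one component $C$ from each orbit, and let $H$ be the common stabilizer of $C$ and $C'$. We define an $H$-equivariant homotopy equivalence $C\to C'$ as follows.

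If $C$ is rigid, we take $F$. If $C$ is small, we take the constant map to a point of the tree $C'$ fixed by $H$.

If $C$ is linear, all elements of infinite order in $H$ have the same axis $\ell\subset C$ and the same axis $\ell'\subset C'$. The group $H$ acts properly and cocompactly on both lines. Each action has the largest finite normal subgroup of $H$ as its kernel, and the quotient is infinite cyclic or infinite dihedral. So the two actions are conjugate by an affine map $\ell\to\ell'$. We compose this map with the projection $C\to\ell$.

These maps extend uniquely to a $G$-equivariant map $\tb X\to\tb Y$. Components are open, so this map is continuous. It induces a bijection between the components and is a homotopy equivalence on each of them. This proves the Theorem. \qed

\section{Quasi-isometry invariance}

In Sections \ref{sec:trees} and \ref{sec:noncontr} the cocompactness of the action served only to provide the quasi-isometries and the bounds on the dimensions. Proposition \ref{prop:noncontr} uses periodic trees with trivial $\rho$, and so needs no equivariance. It therefore applies to spaces on which different groups act.

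\begin{prop}
Let $X$ and $Y$ be proper Hadamard spaces of rank at most two with geometric actions of two groups. If these groups are quasi-isometric, then $\tb X$ and $\tb Y$ are homotopy equivalent.
\end{prop}

\begin{pr}
Proposition \ref{prop:noncontr} matches the non-contractible components by homotopy equivalences. It remains to count the contractible ones. If the groups are finite or two-ended, both boundaries are empty or both consist of two points. Assume that this is not the case.

Suppose that one of the groups has an element of rank one. Its axis is contracting. Quasi-isometries induce bijections between the end points of contracting rays, and each such end point is joined to every other boundary point by a geodesic line \cite{CS}. So both Tits boundaries have an isolated point and more than one point. By (R2) both groups have elements of rank one. The argument with the sets $B'_k$ in Lemma \ref{lem:count}, applied to the whole virtual boundary, then shows that both spaces have continuum many components consisting of a single point.

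If neither group has an element of rank one, both Tits boundaries are connected by (R2). By Proposition \ref{prop:noncontr} one of them is contractible if and only if the other is. \qed
\end{pr}

The groups cannot be dispensed with. The following example uses the logarithmic spiral map, as in \cite{Ca} and \cite{KR}.

\begin{ex*}
The universal cover of the Euclidean plane minus an open unit disc is the Hadamard space $W=\{(r,\theta)\mid r\geqslant1,\ \theta\in\RR\}$ with the metric $dr^2+r^2d\theta^2$. The closed subsets
\[
X=\{\theta\geqslant0\}\qquad\text{and}\qquad Y=\{\theta\geqslant\log r\}
\]
are connected and locally convex, hence convex. The map $(r,\theta)\mapsto(r,\theta+\log r)$ is a bi-Lipschitz homeomorphism from $X$ to $Y$.

A geodesic ray in $W$ either runs eventually along $\{r=1\}$, or has $r\to\infty$ while $\theta$ stays bounded. Rays of the second kind cannot remain in $Y$. Thus $\tb Y$ is a single point, whereas $\tb X$ is the disjoint union of a point and a half-line.
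\end{ex*}

\end{document}
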